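\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BT}{\mathbb{T}}
\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\End}{End}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On strongly dense free subgroups of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

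\begin{abstract}
A dense subgroup $\Gamma$ of a connected absolutely simple Lie group is known to contain a dense free group of rank two. We show that this free group can be chosen strongly dense, meaning that each of its non-abelian subgroups is Zariski-dense, except possibly when all adjoint traces of $\Gamma$ are totally real algebraic numbers. We also find strongly dense free subgroups in every Zariski-dense subgroup of a split real semisimple group, such as $\SL_n(\BZ)$, and in every semisimple group over every field of characteristic zero. Finally, for any dense subgroup of a connected non-solvable Lie group, we determine the finite ranks of its dense free subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Breuillard and Gelander \cite{BG} proved that every dense subgroup of a connected semisimple real Lie group contains a dense free subgroup of rank two. Following \cite{BGGT}, call a non-abelian free subgroup \textbf{strongly dense} if all of its non-abelian subgroups are Zariski-dense. Our principal result is:

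\begin{thm}\label{th1}
Let $G$ be a connected real Lie group whose complexified Lie algebra is simple, and let $\Gamma\le G$ be dense. Suppose that at least one of the numbers $\tr\Ad(\gamma)$, $\gamma\in\Gamma$, is not a totally real algebraic number. Then $\Gamma$ contains a free subgroup of rank two which is both dense and strongly dense. In types $A_1$ and $A_2$ the assumption on traces can be omitted.
\end{thm}

When $G$ is compact, this says that \emph{any} two non-commuting elements of the free group generate a dense subgroup of $G$.

There is a version for semisimple $G$. Let $\chi_1,\dots,\chi_s$ be the characters of the action of $G$ on the simple ideals of its complexified Lie algebra.

\begin{thm}\label{th2}
Let $G$ be a connected semisimple real Lie group and let $\Gamma\le G$ be dense. Then $\Gamma$ contains a dense and strongly dense free subgroup of rank two in each of the following cases:
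\begin{enumerate}
\item[(a)] for some field automorphism $\sigma$ of $\BC$, the $3s$ functions $\chi_i$, $\sigma\chi_i$, $\overline{\sigma\chi_i}$ on $\Gamma$ are pairwise distinct;
\item[(b)] each $\chi_i$ takes a transcendental value on $\Gamma$;
\item[(c)] $G=\BH(\BR)^0$ and $\Gamma=\BH(\BQ)\cap G$ for a semisimple $\BQ$-group $\BH$.
\end{enumerate}
\end{thm}

For the Zariski topology we obtain:

\begin{thm}\label{th3}
Let $\BH$ be a semisimple algebraic group over a field $K$ of characteristic zero and let $\Gamma\le\BH(K)$ be Zariski-dense. Then $\Gamma$ contains a strongly dense free subgroup in each of the following cases:
\begin{enumerate}
\item[(a)] $\Gamma=\BH(K)$;
\item[(b)] $K=\BR$, and $\BH$ is quasi-split with no factor locally isomorphic to $\SL_2(\BC)$ (for instance, $\BH$ is split);
\item[(c)] $K=\BC$, $\BH$ is almost simple, and some $\tr\Ad(\gamma)$, $\gamma\in\Gamma$, is not a totally real algebraic number.
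\end{enumerate}
\end{thm}

Our last theorem replaces the rank bounds of \cite[Theorems 1.2 and 1.3]{BG} by exact values. Let $d(G)$ be the least number of elements of $G$ which generate a dense subgroup.

\begin{thm}\label{th4}
Let $G$ be a connected non-solvable real Lie group, write $A=G/\overline{[G,G]}\cong\BR^p\times\BT^q$, and let $\Gamma\le G$ be dense. Then $\Gamma$ contains a dense free subgroup of finite rank $r$ if and only if $r\ge d(G)$ and some $r$ elements of $\Gamma$ generate a subgroup with dense image in $A$.

In particular, every finitely generated dense subgroup of $G$ contains a dense free subgroup of rank $\max\{d(G),2p+q\}$. For every $G$, no smaller number has this property.
\end{thm}

The best earlier bound I know of comes from \cite{BG3}. It is $\dim(G/G_2)+p+t$, where $G/G_2$ is the largest metabelian Lie quotient of $G$ and $t$ is the number of generators of the Lie algebra of its topologically perfect radical. Theorem \ref{th4} depends on a lifting theorem of Cohen and Vigdorovich \cite{CV}. The number $d(G)$ was computed by Abels and Noskov \cite{AN}.

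\medskip

Strongly dense subgroups were introduced by Breuillard, Green, Guralnick and Tao \cite{BGGT}. They constructed such subgroups over fields of large transcendence degree, and asked whether the theorem of Tits \cite{T} can be strengthened so as to produce one inside any Zariski-dense subgroup. In characteristic zero, Breuillard, Guralnick and Larsen \cite{BGL} proved existence for split groups over transcendental extensions of $\BQ$, and for certain groups of type $A$ over number fields. Further examples come from generic Hitchin representations \cite{LRW} and from deformations of a hyperbolic $3$-manifold \cite{Lee}. In these constructions the ambient group $\Gamma$ is not prescribed. Theorem \ref{th3}(a) settles the existence problem in characteristic zero, and parts (b) and (c) answer the question of \cite{BGGT} for the groups concerned.

I have not been able to answer that question in general, nor to remove the assumption on traces from theorem \ref{th1} in the remaining types. Remark \ref{limits} explains the obstacle.

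\medskip

Strong density is a conjunction of countably many Zariski-open conditions, one for each pair of non-commuting words, and a countable group could a priori fail to satisfy them simultaneously. We replace them by a single condition. If a non-abelian subgroup of a Schottky group lies in a proper algebraic subgroup $L$, then its attracting flags lie in one $L$-orbit. A dimension count shows that, with one exception which is treated separately, any three of these flags are then in special position. On the other hand, a free group acts cocompactly on triples of distinct ends, so ping-pong can keep \emph{all} triples of limit flags in general position.

As in \cite{T} and \cite{BG}, the ping-pong takes place over an auxiliary local field. From \cite{AMS} and \cite{BG} we borrow the use of the Cartan decomposition, and of generic translates of one contracting element. Dimension counts over conjugacy classes of subgroups are a familiar tool in generation problems, see e.g.\ \cite{BGG}.

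Section \ref{perturb} concerns the stability of density under perturbation, and section \ref{flags} contains the dimension count. Section \ref{ping} turns suitable contracting sequences into strongly dense groups, and section \ref{cons} finds such sequences in $\Gamma$. The four theorems are deduced in section \ref{proofs}.

\begin{rem}[Conventions]
Semisimple algebraic groups are connected and non-trivial. Throughout, $\BG=\BG_1\times\dots\times\BG_s$ is a split adjoint semisimple $\BQ$-group with simple factors $\BG_i$. We fix a split maximal torus $T$ and a Borel subgroup $B\supset T$, and call the points of $X=\BG/B=\prod X_i$ \emph{flags}. For a connected semisimple Lie group $G$, a Chevalley basis of the complexified Lie algebra embeds $\Ad(G)$ as a Zariski-dense subgroup of such a $\BG(\BC)$. Zariski density of a subgroup of $G$ refers to its image in $\BG$. When complex groups are regarded as real algebraic groups, we speak of the \emph{real} Zariski topology.
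\end{rem}

\section{Perturbing the generators of a dense subgroup}\label{perturb}

For a connected Lie group $G$ put $G_0=G$ and $G_{j+1}=\overline{[G_j,G_j]}$. The $j$-th derived group of a dense subgroup of $G$ is dense in $G_j$. We use the following result.

\begin{thm}[{\cite[Theorem 2.1]{BG}}]\label{zass}
If $G=G_1$, there is an identity neighborhood in $G$ in which any elements whose logarithms generate the Lie algebra generate a dense subgroup.
\end{thm}

A real semisimple Lie algebra is generated by two elements. So for semisimple $G$, the set of pairs generating a dense subgroup has non-empty interior. The rest of this section is needed only for theorem \ref{th4}.

\begin{lem}\label{nilp}
If $G$ is connected and nilpotent, a closed subgroup $D$ with $DG_1$ dense equals $G$.
\end{lem}

\begin{proof}
Let $Z$ be the center. By induction on the nilpotency class, $DZ$ is dense. Hence $[D,D]=[DZ,DZ]$ is dense in $G_1$. Thus $D\supset G_1$ and $D=G$.
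\end{proof}

\begin{prop}[Stability of density]\label{stable}
Let $a_1,\dots,a_r$ generate a dense subgroup of a connected Lie group $G$. There is an open identity neighborhood $U$ in $G_1$ such that any elements $x_i\in a_iU$, $1\le i\le r$, generate a dense subgroup of $G$.
\end{prop}

\begin{proof}
Let $D$ be the closure of $\langle x_1,\dots,x_r\rangle$, and note that $DG_1$ is dense. We reduce to the metabelian case, in the manner of \cite{BG3}.

The sequence $G_j$ stabilizes at some $P=G_l$. There are finitely many words in the $l$-th derived group of the free group whose values at $(a_i)$ are close to $1$ in $P$ and have logarithms spanning its Lie algebra. For small $U$ the same holds at $(x_i)$, so $D\supset P$ by theorem \ref{zass}. Dividing by $P$, we may assume that $G$ is solvable. Then $G_1$ is nilpotent. If $DG_2$ is dense in $G$, then $[D,D]G_2$ is dense in $G_1$, and lemma \ref{nilp} gives $D\supset G_1$, so $D=G$. We may therefore assume that $G_1$ is abelian.

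The group $G$ acts on $\mf v=\operatorname{Lie}(G_1)$ through an abelian quotient. Thus $\mf v=\mf v_0\oplus\mf v_1$, where $G$ is unipotent on $\mf v_0$ and $\mf v_1$ has no trivial composition factor. Every submodule splits accordingly. The kernel of $\exp:\mf v\to G_1$ is discrete and invariant, hence fixed by $G$. So the projection to $\mf v_1$ induces an equivariant epimorphism $\phi:G_1\to\mf v_1$. The conjugates of the $[a_i,a_j]$ generate a dense subgroup of $G_1$, so the vectors $\phi([a_i,a_j])$ generate the module $\mf v_1$. For small $U$, so do the vectors $\phi([x_i,x_j])$.

The closed group $N=D\cap G_1$ is normalized by $DG_1$, hence by $G$. Let $\mf n$ be its Lie algebra. The discrete normal subgroup $N/N^0$ of $G/N^0$ is central, so $G$ fixes the image of $\phi(N)$ in $\mf v_1/(\mf n\cap\mf v_1)$ pointwise. That image is therefore zero. Since $\phi(N)$ generates $\mf v_1$, we get $\mf n\supset\mf v_1$. Hence $G/N$ is nilpotent, and lemma \ref{nilp} gives $D=G$.
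\end{proof}

\section{Algebraic subgroups and triples of flags}\label{flags}

In this section the ground field is algebraically closed of characteristic zero. Let $\mathcal L$ be the family of the following connected subgroups of $\BG$:
\begin{enumerate}
\item the proper parabolic subgroups;
\item the groups $L_i\times\prod_{j\ne i}\BG_j$, with $L_i$ a proper semisimple subgroup of $\BG_i$;
\item the \emph{diagonals} $\{g:g_j=\varphi(g_i)\}$, with $i\ne j$ and $\varphi:\BG_i\to\BG_j$ an isomorphism.
\end{enumerate}
A diagonal between two factors of rank one will be called \textbf{exceptional}. The family $\mathcal L$ consists of finitely many conjugacy classes; for the second type see \cite{R}.

By Goursat's lemma, a proper algebraic subgroup of $\BG$ which maps onto every $\BG_i$ lies in a diagonal. A connected subgroup of $\BG_i$ with non-trivial radical lies in a proper parabolic subgroup: use \cite{BT} if its unipotent radical is non-trivial, and the centralizer of a central torus otherwise. Therefore \emph{every proper connected algebraic subgroup of $\BG$ lies in a member of $\mathcal L$}.

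Put $\delta(L)=\dim L-3\rk L$, where $\rk L$ is the dimension of a maximal torus of $L$.

\begin{lem}\label{delta}
If $L\in\mathcal L$ is not exceptional, then $\delta(L)<\delta(\BG)$.
\end{lem}

\begin{proof}
For parabolic subgroups this is clear. The function $\delta$ is additive on products, and for a semisimple group it is twice the number of non-simple positive roots. For a non-exceptional diagonal we thus have $\delta(\BG)-\delta(L)=\delta(\BG_i)>0$.

It remains to treat a proper semisimple subgroup $L$ of a simple group $\BG$, necessarily of rank at least two. Suppose that $\delta(L)\ge\delta(\BG)$. In type $A_2$ this forces $L$ to have a simple factor of rank at least two, and so $\dim L\ge8$, which is impossible.

In the other types, take a regular cocharacter of $L$. Choose a maximal torus of $\BG$ containing its image, and a system of positive roots for which it is dominant. The sums of the positive and of the negative root spaces then satisfy $\mf n_L^\pm\subset\mf n^\pm$. Since $2\dim[\mf n_L^\pm,\mf n_L^\pm]=\delta(L)$, and likewise for $\BG$, the Lie algebra $\mf l$ of $L$ contains $[\mf n^\pm,\mf n^\pm]$.

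Let $\Psi$ be the set of roots $\alpha$ such that $\mf l$ contains the root spaces of $\alpha$ and $-\alpha$. It contains all roots of height different from $\pm1$, and any root which is a difference of two of its members. There is a root of height $3$, and it is the sum of a root of height $2$ and a simple root. So $\Psi$ contains a simple root. If $\alpha\in\Psi$ is simple and $\alpha'$ is an adjacent simple root, then $\alpha'=(\alpha+\alpha')-\alpha\in\Psi$. Hence $\Psi$ contains every simple root, and $L=\BG$, a contradiction.
\end{proof}

A semisimple element of $\BG$ is \emph{regular} if its connected centralizer is a maximal torus. The flags fixed by such an element are the finitely many flags fixed by that torus.

\begin{prop}[Generic triples]\label{triples}
There is a non-empty $\BG$-invariant Zariski-open set $\mathcal O\subset X^3$ with the following property. Let $L\in\mathcal L$ be non-exceptional, and let $\xi$ be a flag fixed by a regular semisimple element of $\BG$ which lies in $L$. If the orbit $Y=L\xi$ satisfies
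\begin{equation}\label{half}
2\dim Y=\dim L-\rk L,
\end{equation}
then $Y^3\cap\mathcal O=\emptyset$.
\end{prop}

\begin{proof}
Fix $L$ and a maximal torus $S$ of $L$. After conjugating in $L$, the regular element lies in $S$. The centralizer of $S$ in $\BG$ is then a maximal torus, and it fixes $\xi$. So there are finitely many possibilities for $Y$, and finitely many pairs $(L,Y)$ up to conjugacy.

For each pair, $\BG\cdot Y^3$ is the image of $\BG\times^LY^3$. By (\ref{half}) and lemma \ref{delta}, its dimension is at most
\begin{align*}
\dim\BG-\dim L+3\dim Y&=\dim\BG+\tfrac12\delta(L)\\
&<\dim\BG+\tfrac12\delta(\BG)=3\dim X.
\end{align*}
Let $\mathcal O$ be the complement of the Zariski closures of these finitely many sets.
\end{proof}

\section{Regular sequences, ping-pong, strong density}\label{ping}

Let $k$ be a local field of characteristic zero, and extend its absolute value to an algebraic closure $\bar k$. We give $V=k^d$, $d\ge2$, its standard norm, and $\BP(V)$ the metric
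\[
d([v],[w])=\frac{\|v\wedge w\|}{\|v\|\,\|w\|}.
\]
A linear map is \emph{proximal} if it has only one eigenvalue of maximal modulus, counted with multiplicity. The corresponding eigenline is its \emph{attracting point}.

Let $F$ be a free group of finite rank $m\ge2$. Its \emph{letters} are the generators and their inverses, and $\partial F$ is the space of infinite reduced words. An element $w\ne1$ has an attracting end $w^+$ and a repelling end $w^-$, and $w^jz\to w^+$ for every $z\in\partial F\setminus\{w^-\}$. Two non-commuting elements have four distinct ends. We need the classical ping-pong argument in the following form.

\begin{lem}[Ping-pong]\label{pp}
Let $\rho_n:F\to\SL(V)$ be homomorphisms. Suppose that for each letter $a$ there are $c_{a,n}\in k^\times$ such that $\rho_n(a)/c_{a,n}$ converges to a map $\pi_a$ of rank one, with image $\xi_a\in\BP(V)$. Suppose that $\pi_a\pi_b\ne0$ whenever $b\ne a^{-1}$. Then there is $C>1$ such that, for every $\epsilon>0$ and all large $n$:
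\begin{enumerate}
\item[(i)] $\rho_n$ is injective, and every reduced word $w=a_1\cdots a_l$ satisfies
\[
C^{-l}\prod_j|c_{a_j,n}|\le\|\rho_n(w)\|\le C^{l}\prod_j|c_{a_j,n}|;
\]
\item[(ii)] the formula $\xi(a_1a_2\cdots)=\lim_j\rho_n(a_1\cdots a_j)\xi_{a_{j+1}}$ defines a continuous equivariant map $\partial F\to\BP(V)$, and $d(\xi(a_1a_2\cdots),\xi_{a_1})\le\epsilon$;
\item[(iii)] for $w\ne1$, $\rho_n(w)$ is proximal with attracting point $\xi(w^+)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $D_b$ be the closed $\epsilon$-ball around $\xi_b$. We may assume $\epsilon$ smaller than a fixed number for which $D_b$ misses $\BP(\ker\pi_a)$ whenever $b\ne a^{-1}$. There is then $C$ such that, for large $n$ and such $a,b$,
\[
\|\rho_n(a)\|\le C|c_{a,n}|,\qquad \|\rho_n(a)v\|\ge C^{-1}|c_{a,n}|\,\|v\|\quad([v]\in D_b).
\]
Moreover $\bigwedge^2(\rho_n(a)/c_{a,n})\to0$. So for large $n$ the map $\rho_n(a)$ is $\frac12$-Lipschitz on $D_b$ and sends it into the $\epsilon/2$-ball around $\xi_a$.

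The inequalities in (i) follow by applying the letters of $w$ in turn to a vector in the line $\xi_{a_l}$. Taking determinants shows that $|c_{a,n}|\to\infty$, which gives injectivity.

The compact sets $\rho_n(a_1\cdots a_j)D_{a_{j+1}}$ are nested and have diameter at most $2^{-j}$. This gives the existence and continuity of $\xi$, and the estimate in (ii). The identity $\xi(az)=\rho_n(a)\xi(z)$ is immediate when $az$ is reduced, and the other case is the same identity for $a^{-1}$.

For (iii) we may assume that $w=a_1\cdots a_l$ is cyclically reduced. Then $\rho_n(w)$ is $\frac12$-Lipschitz on $D_{a_1}$ and fixes the interior point $\xi(w^+)$. Its differential there has spectral radius less than $1$. The eigenvalues of this differential are the other eigenvalues of $\rho_n(w)$ divided by the eigenvalue on $\xi(w^+)$, which proves (iii).
\end{proof}

The Cartan decomposition writes each element of $\BG(k)$ as $utu'$, with $u,u'$ in a fixed compact subgroup, $t\in T(k)$, and $|\alpha(t)|\ge1$ for all positive roots $\alpha$. Let $\beta_1,\dots,\beta_e$ be the simple roots of the factors of rank one, if there are any.

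\begin{defn}
A sequence $\gamma_n=u_nt_nu_n'$ in $\BG(k)$ is \textbf{regular} if $|\alpha(t_n)|\to\infty$ for every simple root $\alpha$, and $|\beta_i(t_n)/\beta_j(t_n)|$ tends to $0$ or to $\infty$ whenever $i\ne j$.
\end{defn}

\begin{thm}[Constructing strongly dense groups]\label{main}
Let $(\gamma_n)$ be a regular sequence in $\BG(k)$ and let $m\ge2$. After passing to a subsequence, there is a non-empty Zariski-open set $\mathcal U\subset\BG(\bar k)^{2m}$ with the following property. If $(g_1,h_1,\dots,g_m,h_m)\in\mathcal U\cap\BG(k)^{2m}$, then for all large $n$ the elements
\[
g_1\gamma_nh_1,\ \dots,\ g_m\gamma_nh_m
\]
freely generate a strongly dense subgroup.
\end{thm}

\begin{proof}
Let $\lambda_i$ be the sum of the positive roots of $\BG_i$, and $V_i$ the irreducible representation with highest weight $\lambda_i$. Its lowest weight is $-\lambda_i$, and the orbit of its highest weight line identifies $X_i$ with a closed subvariety of $\BP(V_i)$. If $\BG_i$ has rank one, $V_i$ is its adjoint representation.

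We may assume that $u_n$ and $u_n'$ converge. On $V_i$, the maps $t_n^{\pm1}/\lambda_i(t_n)$ converge to the projections onto the highest and lowest weight lines. So $\gamma_n^{\pm1}/\lambda_i(t_n)$ converge to maps $\pi_i^\pm$ of rank one, whose images are the coordinates of two flags $\xi^\pm\in X(k)$.

Let $\rho_n$ send the $l$-th generator of $F$ to $g_l\gamma_nh_l$. The limits on $V_i$ attached to this generator and to its inverse are $g_l\pi_i^+h_l$ and $h_l^{-1}\pi_i^-g_l^{-1}$. The associated flags $\xi_a$ are $g_l\xi^+$ and $h_l^{-1}\xi^-$. Define $\mathcal U$ by the conditions
\begin{itemize}
\item $\pi_a\pi_b\ne0$ on each $V_i$, for all letters with $b\ne a^{-1}$;
\item $(\xi_a,\xi_b,\xi_c)\in\mathcal O$, for all triples of distinct letters.
\end{itemize}
A condition of the first kind reads $\pi_i^\pm y\pi_i^\pm\ne0$, for some choice of the two signs. Here $y$ is $h_lg_j$ or $g_l^{-1}h_j^{-1}$, or else $h_lh_j^{-1}$ or $g_l^{-1}g_j$ with $l\ne j$. Since $y$ takes every value in $\BG$ and $V_i$ is irreducible, the condition can be satisfied. So can each condition of the second kind, because the family $(\xi_a)$ takes every value in $X^{2m}$. All the conditions are Zariski-open and $\BG^{2m}$ is irreducible, so $\mathcal U\ne\emptyset$.

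Fix a $k$-point of $\mathcal U$ and apply lemma \ref{pp} to every $V_i$, with a common constant $C$. For large $n$ we may identify $F$ with $\rho_n(F)$, and we obtain a continuous equivariant map $\xi:\partial F\to X(k)$. If $\epsilon$ is small enough, $\xi$ sends any three ends with distinct first letters into $\mathcal O$. Any three distinct ends can be put in this position, by translating the center of their tripod in the Cayley tree to $1$. As $\mathcal O$ is invariant,
\begin{equation}\label{all}
(\xi(z_1),\xi(z_2),\xi(z_3))\in\mathcal O\quad\text{for all distinct }z_1,z_2,z_3\in\partial F.
\end{equation}
We also take $n$ so large that $|\beta_i(t_n)/\beta_j(t_n)|\notin[C^{-2},C^2]$ for $i\ne j$.

Suppose that a non-abelian subgroup $H\le F$ is not Zariski-dense. After passing to a subgroup of finite index, which is still non-abelian, we have $H\subset L$ for some $L\in\mathcal L$ defined over $\bar k$. Choose non-commuting elements $h,h'\in H$.

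Assume first that $L$ is an exceptional diagonal between $\BG_i$ and $\BG_j$. Then $h$ has the same spectral radius on $V_i$ and on $V_j$. Let $l$ be the length of a cyclically reduced conjugate of $h$. By (i), applied to the powers of that conjugate, the spectral radius on $V_i$ lies between $(|\lambda_i(t_n)|/C)^l$ and $(C|\lambda_i(t_n)|)^l$, and similarly on $V_j$. Since $\lambda_i$ and $\lambda_j$ are two of the roots $\beta_1,\dots,\beta_e$, this contradicts the choice of $n$.

So $L$ is not exceptional. Write the semisimple part of $h$ as $yty^{-1}$, with $t\in T(\bar k)$ and $|\alpha(t)|\ge1$ for all positive roots. If $\alpha$ is a simple root of $\BG_i$, then $\lambda_i-\alpha$ is a weight of $V_i$, so proximality gives $|\alpha(t)|>1$. Thus $t$ is regular, and the unipotent part of $h$ is trivial. By (iii), the stabilizers of $\xi(h^+)$ and $\xi(h^-)$ are $yBy^{-1}$ and $yB^-y^{-1}$, where $B^-$ is the opposite Borel subgroup.

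Decompose the Lie algebra of $L$ as $\mf l_-\oplus\mf l_0\oplus\mf l_+$, according to whether the eigenvalues of $\Ad(h)$ have modulus $<1$, $=1$ or $>1$. Then $\mf l_0$ is the Lie algebra of $L\cap yTy^{-1}$. This group contains any maximal torus of $L$ through $h$, so $\dim\mf l_0=\rk L$. The stabilizer of $\xi(h^\pm)$ in $L$ has Lie algebra $\mf l_0\oplus\mf l_\pm$. Hence
\begin{equation}\label{sum}
\dim L\xi(h^+)+\dim L\xi(h^-)=\dim L-\rk L.
\end{equation}

If $z$ is either end of $h'$, then $h^{\pm j}\xi(z)\to\xi(h^\pm)$. So both flags $\xi(h^\pm)$ lie in the Zariski closure of $L\xi(z)$. The same holds with $h$ and $h'$ exchanged. The four orbits thus have the same Zariski closure. An orbit is open in its closure, so the four flags lie in a single orbit $Y$. By (\ref{sum}), $Y$ satisfies (\ref{half}). Proposition \ref{triples} gives $Y^3\cap\mathcal O=\emptyset$, contradicting (\ref{all}).
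\end{proof}

\begin{cor}\label{transfer}
Let $\sigma:E\to k$ be an embedding of fields and let $\Gamma\le\BG(E)$ be Zariski-dense. Suppose that $\Gamma$ contains a sequence $(\gamma_n)$ with $(\sigma\gamma_n)$ regular. Then $\Gamma$ contains a strongly dense free subgroup of rank two.

Suppose also that $E\subset\BC$, that $\Gamma$ is a dense subgroup of a connected semisimple Lie group $G=\Ad(G)\subset\BG(\BC)$, and that $(\gamma_n)$ converges in $G$. Then the free subgroup can be chosen dense in $G$.
\end{cor}

\begin{proof}
Take $\mathcal U$ from theorem \ref{main} with $m=2$, and a non-zero regular function $f$ vanishing outside $\mathcal U$. Write $f=\sum c_j\sigma(f_j)$, where the $f_j\in E[\BG^4]$ are non-zero and the $c_j\in\bar k$ are linearly independent over $\sigma(E)$. For $x\in\Gamma^4$, the condition $f_1(x)\ne0$ implies $\sigma x\in\mathcal U$. Such an $x$ exists by Zariski density. Neither freeness nor Zariski density is affected by $\sigma$, so the first assertion follows.

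For the second, let $\gamma=\lim\gamma_n$, and let $\Omega\subset G^2$ be a non-empty open set of pairs generating dense subgroups. The condition $(g_1\gamma h_1,g_2\gamma h_2)\in\Omega$ defines a non-empty open subset of $G^4$, on which $f_1$ does not vanish identically. So we can take $x=(g_1,h_1,g_2,h_2)\in\Gamma^4$ in this subset with $f_1(x)\ne0$. Then $(g_1\gamma_nh_1,g_2\gamma_nh_2)\in\Omega$ for large $n$.
\end{proof}

\section{Constructing regular sequences in $\Gamma$}\label{cons}

We need sequences which converge in one group and are regular in another. The next proof adapts the minimal rank argument of Goldsheid and Margulis \cite{GM} to this relative situation.

\begin{prop}[Regular sequences over $\BC$]\label{arch}
Let $G$ be a connected center-free semisimple Lie group, or the trivial group. Let $M\subset\BG(\BC)$ be the identity component of a quasi-split real form with no factor locally isomorphic to $\SL_2(\BC)$. Let $\Lambda\le G\times\BG(\BC)$ have dense projection to $G$, and suppose that its real Zariski closure contains $\{1\}\times M$. Then there are $(g_n,\gamma_n)\in\Lambda$ with $(g_n)$ convergent and $(\gamma_n)$ regular.
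\end{prop}

\begin{proof}
For a permutation $w$ of $\{1,\dots,e\}$, let $W_w$ be the irreducible representation of $\BG(\BC)$ with highest weight
\[
\lambda_w=\sum_{\alpha>0}\alpha+\sum_{i=1}^ew(i)\beta_i,
\]
and put $W=\bigoplus_wW_w$. If $e=0$ there is one summand. Let $\mathcal S$ be the closure in $G\times\End(W)$ of
\[
\{(g,c\gamma):(g,\gamma)\in\Lambda,\ c\in\BC\}.
\]
It is a semigroup. Let $r$ be the least rank of a non-zero $\pi$ occurring in a pair $(g,\pi)\in\mathcal S$.

It suffices to prove that $r=1$. Indeed, we then have $(g_n,\gamma_n)\in\Lambda$ such that $g_n$ converges and the ratio of the two largest singular values of $\gamma_n$ on $W$ tends to infinity. The singular values are the numbers $|\nu(t_n)|$, for $\nu$ a weight of $W$. Along a subsequence the largest one comes from a fixed $\lambda_w$. Comparing it with the weight $\lambda_w-\alpha$ gives $|\alpha(t_n)|\to\infty$ for every simple root $\alpha$. Comparing it with $\lambda_{w\circ(ij)}=\lambda_w-(w(i)-w(j))(\beta_i-\beta_j)$ gives the other condition for regularity.

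\smallskip
\emph{Step 1.} Choose $(g_0,\pi)\in\mathcal S$ with $\pi$ of rank $r$. The map $\pi$ preserves every summand of $W$; fix a summand $W_w$ on which it is non-zero. The second projection of $\Lambda$ is Zariski-dense in $\BG$, so it is irreducible on $W_w$. Hence $\pi\gamma\pi\ne0$ for some $(g,\gamma)\in\Lambda$. Replacing $(g_0,\pi)$ by $(g_0g,\pi\gamma)$, we may assume $\pi^2\ne0$. By minimality $\pi^2$ has rank $r$, so $W=I\oplus\ker\pi$ with $I=\pi(W)$.

We claim that the elements $(g,\gamma)\in\Lambda$ with $\pi\gamma\pi\ne0$ have dense projection to $G$. For an open identity neighborhood $U\subset G$, let $\Lambda_U$ be the part of $\Lambda$ over $U$, and let $J_U$ be the span of the spaces $\gamma I$, $(g,\gamma)\in\Lambda_U$. Choose $U$ with $J=J_U$ of minimal dimension, so that $J_{U'}=J$ for all $U'\subset U$. If $(g,\gamma)\in\Lambda_U$, then $gU'\subset U$ for some such $U'$, and hence $\gamma J\subset J$.

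The set $\Lambda_U$ generates $\Lambda$. Indeed, the group it generates has dense projection since $G$ is connected, and so each of its cosets in $\Lambda$ meets $\Lambda_U$. Thus $J$ is $\Lambda$-invariant. For any $(g_1,\gamma_1)\in\Lambda$ and $U'\subset U$, the spaces $\gamma_1\gamma I$ with $(g,\gamma)\in\Lambda_{U'}$ therefore span $J$. As $J\supset I$, they do not all lie in $\ker\pi$. This proves the claim.

\smallskip
\emph{Step 2.} Let $\Delta$ be the set of pairs $(g,[u|_I])$, where $(g,u)\in\mathcal S$, $u\ne0$, $u(W)\subset I$ and $u(\ker\pi)=0$. It is closed in $G\times\BP(\End I)$, so its projection to $G$ is proper. By minimality of $r$ each $u|_I$ is invertible, so $\Delta$ is a subsemigroup of $G\times\PGL(I)$. It contains
\[
\Phi(g,\gamma)=(g_0gg_0,[\pi\gamma\pi|_I])
\]
whenever $(g,\gamma)\in\Lambda$ and $\pi\gamma\pi\ne0$. By step 1 and properness, $\Delta$ maps onto $G$.

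Its fiber $\Delta_1$ over $1$ is a compact subsemigroup of a topological group, hence a group. Any element of $\Delta$ can be multiplied by another so as to land in $\Delta_1$. It follows that $\Delta$ is a group, and so a Lie group. By Levi's theorem $\Delta=S\Delta_1$, with $S$ a connected subgroup locally isomorphic to $G$.

Connected semisimple subgroups and compact subgroups of a real linear algebraic group are semialgebraic. Thus $\Delta$ is semialgebraic, and has the same dimension as its real Zariski closure $\Delta'$ in $\GL(\operatorname{Lie}G)\times\PGL(I)$. So $\Delta$ has finite index in $\Delta'$, and the fibers of $\Delta'$ over $G$ are compact.

\smallskip
\emph{Step 3.} The map $\Phi$ is a real morphism on the real Zariski-open set where $\pi\gamma\pi|_I$ is invertible. Let $M'$ be the set of $y\in M$ for which $\pi y\pi|_I$ is invertible. The hypothesis on $\Lambda$ gives $\Phi(1,y)\in\Delta'$ for $y\in M'$. So the classes $[\pi y\pi|_I]$, $y\in M'$, lie in a compact subset of $\PGL(I)$. Also $M'$ is dense in the connected group $M$, since it contains $1$ and its complement is real analytic.

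The real form has a Borel subgroup and a maximal torus in it defined over $\BR$; we now read roots and weights with respect to these. Complex conjugation permutes the simple roots. It fixes each $\beta_i$, because there is no factor $\SL_2(\BC)$. So the torus has an element $a\in M$ with $\beta_i(a)=2^{w(i)}$ for all $i$, and $\alpha(a)=2$ for the other simple roots. For $w'\ne w$ we have $\sum w(i)^2>\sum w(i)w'(i)$. Hence $a^n/\lambda_w(a)^n$ converges to the rank one projection $P$ of $W$ onto the highest weight line of $W_w$.

Since $M$ is irreducible on $W_w$, there are $y_1,y_2\in M$ with $\pi y_1Py_2\pi\ne0$. The class of the restriction of this rank one map to $I$ is a limit of classes $[\pi y\pi|_I]$ with $y\in M'$. It therefore belongs to $\PGL(I)$, and $r=1$.
\end{proof}

\begin{lem}[Regular sequences of rational points]\label{rational}
Let $\BH$ be a semisimple group over a finitely generated field $K$ of characteristic zero. There are a finite extension $E/K$, an identification $\Ad(\BH)=\BG$ over $E$, an embedding $\sigma:E\to\BQ_p$, and elements $\gamma_n\in\BH(K)$ such that $(\sigma\Ad\gamma_n)$ is regular. If $K=\BQ$, we can arrange that $\gamma_n\to1$ in $\BH(\BR)$.
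\end{lem}

\begin{proof}
Take a maximal $K$-torus $S$ of $\BH$ and a finite Galois extension $E/K$ splitting it. Choose the identification so that $\Ad(S)=T$. Let $\mu$ be a cocharacter of $S$ for which the integers $\langle\alpha,\mu\rangle$, $\alpha$ simple, are positive and distinct. By Cassels' theorem \cite{C}, the finitely generated field $E$ has an embedding $\sigma$ into some $\BQ_p$.

Since $\BQ$ is dense in $\BQ_p$, the absolute values $|\sigma\tau(\cdot)|_p$, $\tau\in\operatorname{Gal}(E/K)$, are pairwise inequivalent. By the approximation theorem for absolute values, there are $x_n\in E$ with $|\sigma x_n|_p=p^n$ and $|\sigma\tau x_n|_p=1$ for $\tau\ne1$. If $K=\BQ$ we may also require that $x_n\to1$ at all archimedean places. The elements $\gamma_n=\prod_\tau\tau(\mu(x_n))$ lie in $S(K)$ and satisfy $|\sigma\alpha(\gamma_n)|_p=p^{n\langle\alpha,\mu\rangle}$, so they have the required properties.
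\end{proof}

Without any assumption on $\Gamma$, one can still obtain contraction along a single root. We use the conjugation device of \cite[\S3]{BG}. For a simple root $\alpha$, let $V_\alpha$ be an irreducible representation of $\BG$ whose highest weight $\nu$ is a positive multiple of the fundamental weight attached to $\alpha$. Then $\nu-\alpha$ is a weight, and it dominates all weights other than $\nu$. So a projective limit of a sequence $u_nt_nu_n'$ on $V_\alpha$ has rank one exactly when $|\alpha(t_n)|\to\infty$.

\begin{lem}[Contraction along one root]\label{one}
Suppose that $\BG$ is simple. Let $R\subset\BC$ be a finitely generated ring, $\Gamma\le\BG(R)$ a Zariski-dense subgroup, and $(\gamma_n)$ a sequence of distinct elements of $\Gamma$. There are an embedding $\sigma$ of $R$ in a local field, a simple root $\alpha$ and $\eta\in\Gamma$ such that, along a subsequence, both $\sigma(\gamma_n\eta\gamma_n^{-1})$ and its inverse converge projectively to rank one maps of $V_\alpha$.
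\end{lem}

\begin{proof}
By \cite[Lemma 2.1]{BG2}, any infinite subset of a finitely generated integral domain is unbounded under some embedding in a local field. Apply this to the matrix entries of the $\gamma_n$. Along a subsequence, $|\alpha(t_n)|\to\infty$ for some simple root $\alpha$. We may then assume that, on $V_\alpha$, $\sigma\gamma_n$ converges projectively to a map $\pi$ of rank one and $\sigma\gamma_n^{-1}$ to a map $\pi'\ne0$. By irreducibility and Zariski density, there is $\eta\in\Gamma$ such that both maps $\pi\sigma(\eta)^{\pm1}\pi'$ are non-zero. These are the two limits.
\end{proof}

\section{Proofs of theorems \ref{th1} to \ref{th4}}\label{proofs}

In the first three theorems we may pass to the adjoint group. Indeed, lifts of free generators are free generators, and Zariski density is insensitive to isogeny. Moreover, a subgroup of a connected semisimple Lie group which is dense modulo the center has a dense commutator subgroup.

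\begin{proof}[\bf Proof of theorem \ref{th2}]
(a) The group $\{(\gamma,\sigma\gamma,\overline{\sigma\gamma}):\gamma\in\Gamma\}$ has Zariski-dense projection to each of the $3s$ simple factors of $\BG^3$. It lies in no diagonal, because an isomorphism preserves the adjoint character. So it is Zariski-dense in $\BG^3$. This means that $\Lambda=\{(\gamma,\sigma\gamma):\gamma\in\Gamma\}$ is real Zariski-dense in $G\times\BG(\BC)$. Now apply proposition \ref{arch} with $M=\BG(\BR)^0$, and then corollary \ref{transfer} with $E=k=\BC$.

(b) Choose $\gamma_i\in\Gamma$ with $\chi_i(\gamma_i)$ transcendental, and let $E$ be the field generated by all the $\chi_j(\gamma_i)$. Take an automorphism $\sigma$ of $\BC$ sending a transcendence basis of $E$ to numbers which, together with their complex conjugates, are algebraically independent over $E$. Any two of the fields $E$, $\sigma E$, $\overline{\sigma E}$ have only algebraic numbers in common. Evaluation at the $\gamma_i$ shows that the three families $(\chi_i)$, $(\sigma\chi_i)$, $(\overline{\sigma\chi_i})$ are disjoint. Within each family the functions are distinct, since $\Gamma$ is dense. So (a) applies.

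(c) Combine lemma \ref{rational} for $K=\BQ$ with corollary \ref{transfer}. (The density of $\Gamma$ is automatic here, by real approximation.)
\end{proof}

\begin{proof}[\bf Proof of theorem \ref{th1}]
Here $s=1$, and $\chi=\tr\Ad$ is real-valued. A number which is not totally real algebraic is sent outside $\BR$ by some automorphism $\sigma$ of $\BC$. Then $\chi$, $\sigma\chi$ and $\overline{\sigma\chi}$ are distinct, and theorem \ref{th2}(a) applies.

Now let $G$ be of type $A_1$ or $A_2$, and let $\Gamma$ be any dense subgroup. By theorem \ref{zass} we may assume that $\Gamma$ is finitely generated. Apply lemma \ref{one} to distinct elements $\gamma_n\to1$. The sequence $\gamma_n'=\gamma_n\eta\gamma_n^{-1}$ converges in $G$, and $|\alpha|$ tends to infinity on the Cartan components of both $\sigma\gamma_n'$ and its inverse. In type $A_2$, inversion exchanges the roles of the two simple roots. So in both types $(\sigma\gamma_n')$ is regular, and corollary \ref{transfer} applies.
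\end{proof}

\begin{proof}[\bf Proof of theorem \ref{th3}]
By corollary \ref{transfer} we need only find a regular sequence. In case (a), we may replace $K$ by a finitely generated field of definition of $\BH$. The group $\BH(K)$ is still Zariski-dense, and lemma \ref{rational} applies.

In case (b), the real Zariski closure of $\Ad(\Gamma)$ contains $M=\Ad(\BH(\BR)^0)$. Apply proposition \ref{arch} with $G$ trivial.

In case (c), choose $\sigma$ with $\sigma\chi\ne\overline{\sigma\chi}$ on $\Gamma$. As in the proof of theorem \ref{th2}(a), $\sigma\Ad(\Gamma)$ is real Zariski-dense in $\BG(\BC)$. Apply proposition \ref{arch} with $G$ trivial and $M=\BG(\BR)^0$.
\end{proof}

\begin{proof}[\bf Proof of theorem \ref{th4}]
The two conditions are clearly necessary. Suppose that they hold, and fix $r$ elements of $\Gamma$ whose images generate a dense subgroup of $A=G/G_1$. Note that $r\ge2$.

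We use \cite[Theorem 1.3]{CV} for the map $G\to A$. It says that if $r\ge d(G)$, then any $r$ elements generating a dense subgroup of $A$ have lifts generating a dense subgroup of $G$. Since $\Gamma\cap G_1$ is dense in $G_1$, proposition \ref{stable} lets us take these lifts $a_1,\dots,a_r$ in $\Gamma$. Replace $\Gamma$ by $\langle a_1,\dots,a_r\rangle$, put $\Gamma_1=\Gamma\cap G_1$, and let $U\subset G_1$ be the neighborhood given by proposition \ref{stable} for this tuple.

As $G$ is not solvable, there is a continuous homomorphism $\rho:G\to\BG(\BC)$, with $\BG$ simple, such that $\rho(G_1)$ is Zariski-dense. The entries of $\rho(\Gamma)$ lie in a finitely generated ring $R$. Choose $\gamma_n\to1$ in $\Gamma_1$ with distinct images under $\rho$, and apply lemma \ref{one} to $\rho(\Gamma_1)\le\BG(R)$. We obtain $\sigma$, $V_\alpha$ and $\eta\in\Gamma_1$. Put $\gamma_n'=\gamma_n\eta\gamma_n^{-1}$, so that $\gamma_n'\to\eta$, and consider
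\[
x_l=a_lg_l\gamma_n'h_l,\qquad g_l,h_l\in\Gamma_1,\quad 1\le l\le r.
\]
We argue as in theorem \ref{main} and corollary \ref{transfer}. The hypothesis of lemma \ref{pp} holds for the action of the $\sigma\rho(x_l)$ on $V_\alpha$, provided that a certain non-zero regular function $f_1$ on $\BG^{2r}$ does not vanish at $(\rho(g_l),\rho(h_l))_l$. Now $f_1\circ\rho$ is a non-zero real analytic function on the connected manifold $G_1^{2r}$. So we can meet this requirement with $g_l\eta h_l\in U$ for all $l$. For large $n$, the $x_l$ are then free generators, and $x_l\in a_lU$. They generate a dense free subgroup of rank $r$.

A finitely generated dense subgroup of $\BR^p\times\BT^q$ contains $2p+q$ elements generating a dense subgroup \cite[Proposition 1]{BG3}. This gives the rank $\max\{d(G),2p+q\}$.

For sharpness, write $A=\BR^{p+q}/\BZ^q$, and let $A_0$ be the image of $\BZ[\sqrt2]^{p+q}$. Take fewer than $2p+q$ elements of $A_0$. Their lifts, together with $\BZ^q$, generate a group $D\subset\BQ(\sqrt2)^{p+q}$ of rank less than $2(p+q)$. So there is a non-zero $u\in\BQ(\sqrt2)^{p+q}$ with $\operatorname{Tr}_{\BQ(\sqrt2)/\BQ}(u\cdot x)=0$ for all $x\in D$. Then $u\cdot D$ is a finitely generated subgroup of $\sqrt2\,\BQ$, hence cyclic, and $D$ is not dense. By the first part of the theorem, the preimage of $A_0$ in $G$ contains a finitely generated dense subgroup. No set of fewer than $\max\{d(G),2p+q\}$ of its elements generates a dense subgroup of $G$.
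\end{proof}

\begin{rem}\label{limits}
The proof of theorem \ref{th1} also covers a group $\Gamma$ with totally real traces, provided that some conjugate $\sigma\Ad(\Gamma)$ with $\sigma\chi\ne\chi$ lies in a quasi-split real form. One takes the identity component of that form as $M$ in proposition \ref{arch}.

The general case appears to need a different idea. Our ping-pong conditions survive small perturbations over the local field. In $\SO(n,1)$ with $n\ge4$, however, any two loxodromic elements can be perturbed so that their rotational parts have finite order. Suitable powers are then pure translations, and they preserve the span of the two axes, a hyperbolic subspace of dimension at most $3$. So no non-empty open set of Schottky pairs in $\SO(n,1)$ consists of generators of strongly dense groups. The case of lattices in $\SO(n,1)$, and of their dense Galois conjugates, is left open.
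\end{rem}

\end{document}
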